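\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ts}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\fn}{\mathfrak{N}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
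\newtheorem{example}{Example}

\title[Primitive elements and relations of Nichols algebras]{On primitive elements and the number of defining relations of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang proved that a relation of a Nichols algebra is primitive if the full twists on fewer strands fix no vector in the braid group module it generates. For an arbitrary Yetter-Drinfel'd braiding, we find the exact condition under which all relations in such a module are primitive, and we compute these relations. For semisimple braid group actions, which include all diagonal braidings and all Yetter-Drinfel'd modules over finite groups, we then allow arbitrary relations of lower degree and obtain a formula for the number of defining relations in every degree. Its proof uses the hard Lefschetz theorem.
\end{abstract}

\maketitle

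\section{Introduction}

The Nichols algebra $\fn(V)$ of a Yetter-Drinfel'd module $V$ first appeared in \cite{Nic78}, and Rosso \cite{Ros98} showed that positive parts of quantized enveloping algebras are of this form. It is the quotient of the braided tensor algebra $T(V)$ by an ideal $\fI(V)$ whose component of degree $n$ is the kernel of the symmetrizer $S_n$, an element of the group algebra of the braid group $\fb_n$ \cite{Ros98,Sbg96}. This description does not say in which degrees $\fI(V)$ needs new generators, nor how many.

Fang \cite{Fang11} related this problem to the full twists $\theta_s\in\fb_s$. He calls a solution $v\in V^{\ts n}$ of $S_nv=0$ an element \emph{of level $n$} if, for $2\leq s\leq n-1$, no full twist on $s$ consecutive strands fixes a non-zero vector of $\mc[\fb_n]v$. His main theorem states that these elements are primitive. The hypothesis rules out relations of lower degree in the module, and it can fail even when there are none.

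More is known for braidings of diagonal type. Kharchenko \cite{Kha98} determined when multilinear primitive elements exist, Fang \cite{Fang13} found generating sets of $\fI(V)$ which need not be minimal, and Angiono \cite{Ang15} gave presentations when the root system is finite. Fr{\o}nsdal \cite{Fro00} classified the relations of a given multidegree assuming that there are none in lower multidegrees, and he singled out the removal of this assumption as the remaining problem. Under the same assumption, Heckenberger and Zheng \cite{HZ18} computed the dimension of the space of relations; they also decided when $\fn(V)$ is free.

We improve on Fang's theorem in two steps. Both use, in place of $\theta_s$, its roots
$$\delta_s=\s_{s-1}\s_{s-2}\cdots\s_1,\qquad \gamma_s=\s_{s-1}^2\s_{s-2}\cdots\s_1,$$
through the difference $\nu_s(M)=\dim M^{\gamma_s}-\dim M^{\delta_s}$ of the dimensions of their fixed spaces in a module $M$.

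The first step, Theorem \ref{thm:sharp}, is elementary and holds for every $V$. All solutions of $S_nx=0$ in a submodule $M\subset V^{\ts n}$ are primitive if and only if $\nu_s(M)=0$ for $2\leq s\leq n-1$. The space of solutions is then an explicit quotient of $M^{\gamma_n}$, of dimension $\nu_n(M)$. This contains Fang's theorem, and it extends the two results of Heckenberger and Zheng, over $\mc$, to non-diagonal braidings.

The second step, Theorem \ref{thm:main}, is our main result. Relations of lower degree are now arbitrary. The new relations of degree $n$ are the primitive elements of degree $n$ in the quotient $A$ of $T(V)$ by the lower ones, and we express their number in terms of the homology of $A$ and the invariants $\nu_k$. The only hypothesis is that $\fb_n$ acts semisimply. This is automatic in diagonal type, so the theorem settles the enumerative part of Fr{\o}nsdal's problem. It is also automatic over finite groups, and an example shows that it cannot be omitted. The theorem counts the new relations; it does not write them down.

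The proof relies on the description of Nichols algebras by intersection complexes due to Kapranov and Schechtman \cite{KS20}. That description has been used to compute cohomology of Nichols algebras by Chang \cite{Cha23} and by Sawin and Whitehead \cite{SW25}, in both cases through a comparison of local and global invariants, and to study weight filtrations by Ma \cite{Ma26}. We also compare a local invariant with a global one, by the classical computation of the intersection cohomology of a cone. What is added here is the evaluation of the global side in terms of $\gamma_k$ and $\delta_k$, and the count of relations that follows.

Sections \ref{sec:recall} and \ref{sec:roots} fix notation and collect identities in braid groups. Section \ref{sec:ideal} proves Theorem \ref{thm:sharp} and states Theorem \ref{thm:main}. Section \ref{sec:appl} gives applications, among them a closed formula in diagonal type and a count of cubic relations. The geometric tools are prepared in Section \ref{sec:sheaves}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. These last two sections do not depend on Section \ref{sec:appl}.

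\section{Recollections on Nichols algebras}\label{sec:recall}

The ground field is $\mc$, and all modules over braid groups are finite dimensional. For background we refer to \cite{AS02}.

\subsection{Nichols algebras}\label{ss:nichols}
Let $H$ be a Hopf algebra with bijective antipode and $V$ a finite dimensional Yetter-Drinfel'd module over $H$. We fix a decomposition $V=V_1\oplus\cdots\oplus V_r$ into Yetter-Drinfel'd submodules; the choice $r=1$ is allowed. It defines an $\mathbb{N}^r$-grading of the braided Hopf algebra $T(V)$. For $\alpha,\beta\in\mathbb{N}^r$, put $|\alpha|=\sum\alpha_i$, and write $\beta<\alpha$ if $\beta\neq\alpha$ and $\beta_i\leq\alpha_i$ for all $i$.

The generators $\s_1,\dots,\s_{n-1}$ of $\fb_n$ act on $V^{\ts n}$ through the braiding, and they preserve each $T(V)_\alpha$ with $|\alpha|=n$. For $s\leq n$ we embed $\fb_s$ in $\fb_n$ on the first $s$ strands. For $Y\in\mc[\fb_{n-1}]$, the element $Y^+\in\mc[\fb_n]$ is obtained by replacing each $\s_i$ with $\s_{i+1}$. Put $T_1=S_1=1$ and
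$$T_n=1+\s_{n-1}+\s_{n-1}\s_{n-2}+\cdots+\s_{n-1}\cdots\s_1,\qquad S_n=T_2T_3\cdots T_n.$$
Then $\fI(V)=\bigoplus_n\ker S_n$, and all primitive elements of $\fn(V)=T(V)/\fI(V)$ lie in $V$. The component $\Delta_{i,n-i}$ of the coproduct of $T(V)$ is the action of an element of $\mc[\fb_n]$, and
\begin{equation}\label{eq:factor}
S_n=(S_i\ts S_{n-i})\Delta_{i,n-i},\qquad \Delta_{n-1,1}=T_n.
\end{equation}

\subsection{Dynkin operators}\label{ss:dynkin}
Put $P_1=1$ and
$$P_n=(1-\s_{n-1}\cdots\s_1)(1-\s_{n-1}\cdots\s_2)\cdots(1-\s_{n-1}).$$
By \cite[Section 3]{Fang11}, the operator acting as $P_n$ on $V^{\ts n}$ is the convolution product of the degree operator with the antipode. As noted there, this has two consequences.

\begin{lemma}[\cite{Fang11}]\label{lem:dynkin}
The operator $P_n$ preserves $\ker S_n\subset V^{\ts n}$, and $P_nx=nx$ for every primitive $x\in V^{\ts n}$.
\end{lemma}

\subsection{Pre-Nichols algebras and their homology}\label{ss:pre}
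By a \emph{pre-Nichols algebra} we mean a quotient $A=T(V)/J$, where $J\subset\fI(V)$ is an $\mathbb{N}^r$-graded ideal, coideal and Yetter-Drinfel'd submodule. Let $A_+$ be its augmentation ideal and $\Prim(A)$ its space of primitive elements.

The space $\Tor_j^A=\Tor_j^A(\mc,\mc)$ is the homology of the bar complex $(A_+^{\ts j})_{j\geq0}$, so it is an $\mathbb{N}^r$-graded Yetter-Drinfel'd module. We write
$$b_{j,\alpha}(A)=\dim(\Tor_j^A)_\alpha.$$
One has $\Tor_1^A=V$, and $b_{2,\alpha}(A)$ is the number of elements of degree $\alpha$ in a minimal homogeneous generating set of $J$. Also $b_{j,\alpha}(A)=0$ for $j>|\alpha|$.

\begin{definition}
A pre-Nichols algebra $A$ is \emph{Nichols below $\alpha$} if $A_\beta\to\fn(V)_\beta$ is bijective for all $\beta<\alpha$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $|\alpha|\geq2$ and let $A$ be Nichols below $\alpha$.
\begin{enumerate}
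\item $\Prim(A)_\alpha$ is the kernel of $A_\alpha\to\fn(V)_\alpha$.
\item The map $(\Tor_j^A)_\beta\to(\Tor_j^{\fn(V)})_\beta$ is bijective if $\beta<\alpha$, and also if $\beta=\alpha$ and $j\geq3$.
\item $b_{2,\alpha}(\fn(V))=b_{2,\alpha}(A)+\dim\Prim(A)_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection is bijective on $(A_+\ts A_+)_\alpha$. Hence an element of $A_\alpha$ is primitive if and only if its image is primitive, that is, zero. This gives (1).

In degrees $\beta<\alpha$ the two bar complexes coincide. In degree $\alpha$ the map between them is onto, and its kernel is $\Prim(A)_\alpha$ placed in homological degree $1$. Since $(\Tor_1^A)_\alpha=0$, the long exact sequence gives (2) and (3).
\end{proof}

By (1) and induction, $A$ is Nichols below $\alpha$ exactly when $\Prim(A)_\beta=0$ for all $\beta<\alpha$ with $|\beta|\geq2$.

\section{Two roots of the central element}\label{sec:roots}

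For $n\geq2$ put $\delta_n=\s_{n-1}\cdots\s_1$ and $\gamma_n=\s_{n-1}\delta_n$. The full twist $\theta_n$ is central in $\fb_n$, and the following identities are classical (see \cite[Section 4.1]{Fang11}):
\begin{equation}\label{eq:roots}
\delta_n^{\,n}=\gamma_n^{\,n-1}=\theta_n,\qquad \delta_nY^+=Y\delta_n\quad\text{for }Y\in\mc[\fb_{n-1}].
\end{equation}
Up to conjugacy, $\delta_n$ is the braid traced by the vertices of a regular $n$-gon rotating through $2\pi/n$. Likewise $\gamma_n$ is traced by the centre and the vertices of a regular $(n-1)$-gon rotating through $2\pi/(n-1)$.

The next identity goes back to \cite[Lemma 6.12]{DKKT} and is also the starting point of \cite{HZ18}.

\begin{lemma}\label{lem:identity}
In $\mc[\fb_n]$ one has $T_n=T_{n-1}^++\delta_n$ and $T_n(1-\delta_n)=(1-\gamma_n)T_{n-1}^+$.
\end{lemma}

\begin{proof}
The first equality follows from the definitions. From $T_n=1+\s_{n-1}T_{n-1}$ and \eqref{eq:roots} we get $T_n\delta_n=\delta_n+\gamma_nT_{n-1}^+$. Subtracting gives the second.
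\end{proof}

\begin{definition}
For a $\fb_n$-module $M$ and $2\leq s\leq n$, put
$$\nu_s(M)=\dim M^{\gamma_s}-\dim M^{\delta_s},$$
where $M^g$ is the space of vectors fixed by $g$.
\end{definition}

By \eqref{eq:roots}, both fixed spaces lie in $M^{\theta_s}$.

\begin{example}\label{ex:free}
Suppose that a $\fb_k$-module $N$ is a direct sum of $k!$ subspaces, permuted simply transitively through $\fb_k\to\fs_k$. Then $\gamma_k$ and $\delta_k$ permute the corresponding summands of $N^{\theta_k}$ in cycles of length $k-1$ and $k$. Hence $\nu_k(N)=\dim N^{\theta_k}/k(k-1)$.
\end{example}

\section{The generators of the ideal $\fI(V)$}\label{sec:ideal}

\subsection{Solutions in the lowest degree}
In this subsection and the next, $n\geq2$ and $M$ is a $\fb_n$-submodule of $V^{\ts n}\ts U$, where $U$ is a finite dimensional space with trivial action. An element of $M$ is called primitive if it lies in $\Prim(T(V))\ts U$. The case of interest is $U=\mc$. We allow $U$ so that the restriction of $M$ to $\fb_s$ is a module of the same kind.

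\begin{proposition}\label{prop:exact}
If $S_{n-1}$ is injective on $M$, then all elements of $M\cap\ker S_n$ are primitive, and there is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow M^{\delta_n}\xrightarrow{\ T_{n-1}^+\ }M^{\gamma_n}\xrightarrow{\ (1-\delta_n)(T_{n-1}^+)^{-1}\ }M\cap\ker S_n\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
Since $S_{n-1}=T_2\cdots T_{n-1}$, all $T_i$ and $S_i$ with $i\leq n-1$ are invertible on $M$. So are their shifts to other consecutive strands, which are conjugate to them by \eqref{eq:roots}. By \eqref{eq:factor}, a solution $x\in M$ of $S_nx=0$ is killed by every $\Delta_{i,n-i}$ with $0<i<n$, so it is primitive. Moreover $M\cap\ker S_n=M\cap\ker T_n$.

Let $L=\{y\in M\mid T_n(1-\delta_n)y=0\}$. By Lemma \ref{lem:identity}, $T_{n-1}^+$ maps $L$ isomorphically onto $M^{\gamma_n}$. The map $1-\delta_n:L\to M\cap\ker T_n$ has kernel $M^{\delta_n}$. It is onto, because any $x\in M\cap\ker T_n$ is primitive, and then Lemma \ref{lem:dynkin} gives $nx=P_nx=(1-\delta_n)P_{n-1}^+x$.
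\end{proof}

\subsection{The exact condition for primitivity}

\begin{theorem}\label{thm:sharp}
The following conditions are equivalent:
\begin{enumerate}
\item every solution $x\in M$ of $S_nx=0$ is primitive;
\item $S_{n-1}$ is injective on $M$;
\item $\nu_s(M)=0$ for $2\leq s\leq n-1$.
\end{enumerate}
When they hold, the solutions are given by \eqref{eq:exact} and form a space of dimension $\nu_n(M)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:exact} gives (2)$\Rightarrow$(1) and the last assertion. Applied to $\fb_s$, it shows that if $S_{s-1}$ is injective on $M$, then the kernel of $S_s$ on $M$ has dimension $\nu_s(M)$. Condition (2) says that $S_2,\dots,S_{n-1}$ are all injective on $M$, so (2)$\Leftrightarrow$(3) follows by induction on $s$.

It remains to prove (1)$\Rightarrow$(2), and we may take $n\geq3$. Put $K=M\cap\ker S_{n-1}$ and $K^+=M\cap\ker S_{n-1}^+$. By \eqref{eq:roots}, $K=\delta_nK^+$. Both spaces lie in $\ker S_n$, since $\fI(V)$ is a two-sided ideal. So they consist of primitive elements.

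By Lemma \ref{lem:dynkin}, $P_{n-1}^+$ preserves $K^+$, and $(1-\delta_n)P_{n-1}^+x=nx$ for $x\in K^+$. Thus $P_{n-1}^+$ is bijective on $K^+$ and $(1-\delta_n)K^+\subset K^+$. It follows that $K=K^+=\delta_nK$.

For $x\in K$ we now have $T_nx=T_n\delta_nx=0$. Lemma \ref{lem:identity} gives $T_{n-1}^+x=-\delta_nx$, and then $(1-\gamma_n)\delta_nx=0$. So $\gamma_n=\s_{n-1}\delta_n$ is the identity on $K$, and $\s_{n-1}$ acts on $K$ as $\delta_n^{-1}$. Each $\s_i$ is conjugate to $\s_{n-1}$ by a power of $\delta_n$, so it too acts on $K$ as $\delta_n^{-1}$.

Suppose that $K\neq0$. Then there are $0\neq x\in K$ and $q\in\mc$ with $\s_ix=qx$ for all $i$. The equality $P_nx=nx$ reads $\prod_{i=1}^{n-1}(1-q^i)=n$. Hence $q\neq1$ and
$$S_{n-1}x=\prod_{i=1}^{n-1}\frac{1-q^i}{1-q}\,x=\frac{n}{(1-q)^{n-1}}\,x\neq0,$$
which contradicts $x\in K$.
\end{proof}

If $v$ is of level $n$, then $M=\mc[\fb_n]v$ has $M^{\theta_s}=0$ for $2\leq s\leq n-1$, so (3) holds. This recovers the main theorem of \cite{Fang11}. For $V$ of diagonal type and $M=T(V)_\alpha$, the dimension formula is \cite[Theorem 1.2]{HZ18}. The following consequence extends \cite[Theorem 1.1]{HZ18}.

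\begin{corollary}
One has $\fn(V)=T(V)$ if and only if $\nu_n(V^{\ts n})=0$ for all $n\geq2$.
\end{corollary}

\begin{example}
Let $\s(v_i\ts v_j)=q_{ij}v_j\ts v_i$ for $i,j\in\{1,2\}$, with $q_{11}=q_{22}=1$ and $q_{12}q_{21}=\sqrt{-1}$. For $M=T(V)_{(2,2)}$ one finds $\nu_2(M)=\nu_3(M)=0$ and $\nu_4(M)=2-1$. So $M$ contains a unique relation up to scalars, and it is primitive. It is not of level $4$. Indeed, a suitable braid makes one of its monomials begin with two equal letters, and applying $\s_1^2-\sqrt{-1}$ then gives a non-zero vector fixed by $\theta_2$.
\end{example}

\subsection{General assumption}\label{ss:assumption}
By Theorem \ref{thm:sharp}, as soon as there are relations of lower degree, some solutions of $S_nx=0$ are not primitive in $T(V)$. Lemma \ref{lem:compare} tells us to look instead at primitive elements of an algebra which is Nichols below $\alpha$. We will count them under the assumption that \emph{$T(V)_\alpha$ is a semisimple $\fb_{|\alpha|}$-module}. This holds for all $\alpha$ in each of the following cases.
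\begin{enumerate}
\item $V$ is of diagonal type, with arbitrary parameters. The pure braid group then acts diagonally, and it has finite index.
\item $H$ is the group algebra of a finite group. Then $V$ has a finite homogeneous spanning set stable under the group. Braids permute the tensor products of its elements, so $\fb_n$ has finite image.
\item The braiding is unitary or self-adjoint for some Hermitian inner product on $V$. Orthogonal complements of submodules are then submodules.
\end{enumerate}

\subsection{Main theorem}\label{ss:main}
For a pre-Nichols algebra $A$, put
$$W=\bigoplus_{j\geq1}\Tor_j^A.$$
Give $w\in\Tor_j^A$ the parity $|w|=j-1$, so that generators are even and relations are odd. We equip $W$ with the braiding $w\ts w'\mapsto(-1)^{|w||w'|}\s(w\ts w')$, where $\s$ is the braiding of Yetter-Drinfel'd modules. Let $(W^{\ts k})_{\alpha,m}$ be the part of $W^{\ts k}$ of degree $\alpha$ and total homological degree $m$. It is a finite dimensional $\fb_k$-module of parity $m-k$.

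\begin{definition}
For $|\alpha|\geq2$, put
$$e_\alpha(A)=\sum_{k=2}^{|\alpha|}\ \sum_m(-1)^{m-k}\,\nu_k\big((W^{\ts k})_{\alpha,m}\big).$$
\end{definition}

Since $k\geq2$, only the components of $W$ of degree $\beta<\alpha$ enter this number.

\begin{theorem}\label{thm:main}
Let $n=|\alpha|\geq2$ and suppose that $T(V)_\alpha$ is a semisimple $\fb_n$-module. If $A$ is a pre-Nichols algebra which is Nichols below $\alpha$, then
\begin{equation}\label{eq:main}
\dim\Prim(A)_\alpha=e_\alpha(A)-\sum_{j\geq2}(-1)^j(j-1)\,b_{j,\alpha}(A).
\end{equation}
\end{theorem}

We postpone the proof to Section \ref{sec:proof}. For $A=T(V)$ one has $W=V$, and \eqref{eq:main} reduces to the number $\nu_n(T(V)_\alpha)$ of Theorem \ref{thm:sharp}. In general it gives the following two statements.

\begin{corollary}\label{cor:number}
Suppose that $T(V)_\alpha$ is semisimple, and let $A$ be the quotient of $T(V)$ by the ideal generated by all $\fI(V)_\beta$ with $\beta<\alpha$. The number of minimal defining relations of $\fn(V)$ of degree $\alpha$ is
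$$e_\alpha(A)+2b_{3,\alpha}(A)-3b_{4,\alpha}(A)+4b_{5,\alpha}(A)-\cdots.$$
\end{corollary}

\begin{proof}
The space $\bigoplus_{\beta<\alpha}\fI(V)_\beta$ is a coideal and a Yetter-Drinfel'd submodule. So $A$ is a pre-Nichols algebra. It is Nichols below $\alpha$ and has $b_{2,\alpha}(A)=0$. Now combine \eqref{eq:main} with Lemma \ref{lem:compare}(3).
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that all $V^{\ts n}$ are semisimple. A pre-Nichols algebra $A$ equals $\fn(V)$ if and only if $\sum_{j\geq2}(-1)^j(j-1)b_{j,\alpha}(A)=e_\alpha(A)$ whenever $|\alpha|\geq2$.
\end{corollary}

\begin{proof}
For $A=\fn(V)$ the left side of \eqref{eq:main} vanishes. Otherwise, apply \eqref{eq:main} to a minimal $\alpha$ for which $A_\alpha\to\fn(V)_\alpha$ is not injective.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{A closed formula in diagonal type}\label{ss:diagonal}
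Let $V_i=\mc v_i$ and $\s(v_i\ts v_j)=q_{ij}v_j\ts v_i$, with arbitrary $q_{ij}\in\mc^*$. Put
$$\bq(\beta,\mu)=\prod_{i,j}q_{ij}^{\beta_i\mu_j},\qquad \kappa(\beta)=\prod_iq_{ii}^{\beta_i},\qquad \theta(\beta)=\frac{\bq(\beta,\beta)}{\kappa(\beta)}.$$
The full twist acts on $T(V)_\beta$ by the scalar $\theta(\beta)$. We will use the fact that
\begin{equation}\label{eq:support}
b_{j,\beta}(\fn(V))=0\ \text{ for all $j$, unless }\theta(\beta)=1,
\end{equation}
which follows from Theorem \ref{thm:KS}(1) and Proposition \ref{prop:lefschetz}(1) below. Let $h(x)=\sum_\beta\dim\fn(V)_\beta\,x^\beta$ be the Hilbert series, and write
$$\frac1{h(x)}=\sum_\mu E_\mu x^\mu,\qquad \log h(x)=\sum_{\beta\neq0}\ell_\beta x^\beta.$$
It is standard that $E_\alpha=\sum_j(-1)^jb_{j,\alpha}(\fn(V))$. We show that $h$ and the $q_{ij}$ determine a second linear combination of the Betti numbers.

\begin{proposition}\label{prop:diagonal}
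Let $|\alpha|\geq2$ and $\theta(\alpha)=1$. Then
$$\sum_j(-1)^j\,j\,b_{j,\alpha}(\fn(V))=-\sum_{d\beta+\mu=\alpha}\frac{E_\mu\ell_\beta}{d}\sum_{\substack{0\leq a<d\\ \gcd(a,d)=1}}\lambda_{d,\beta,\mu}^{\,a},$$
where the outer sum runs over $d\geq1$ and $\beta,\mu\in\mathbb{N}^r$ with $\beta\neq0$, and
$$\lambda_{d,\beta,\mu}=\bq(\beta,\beta)^d\,\bq(\beta,\mu)\,\bq(\mu,\beta)\,\kappa(\beta)^{-1}.$$
\end{proposition}

\begin{proof}
Take $A=\fn(V)$ and a homogeneous basis of $W$, whose elements we call letters. By \eqref{eq:support}, the degree $\beta$ of any letter satisfies $\bq(\beta,\beta)=\kappa(\beta)$. So $\theta_k$ acts on words of length $k$ and degree $\alpha$ by $\theta(\alpha)=1$. The contribution of $k$ to $e_\alpha$ is therefore the average of the supertraces of $1,\gamma_k,\dots,\gamma_k^{k-2}$, minus the average of those of $1,\delta_k,\dots,\delta_k^{k-1}$.

Write a power of $\gamma_k$ as $\gamma_k^{as}$, with $k-1=ds$, $0\leq a<d$ and $\gcd(a,d)=1$. The words whose lines it preserves are the $u^dw$, where $u$ is a word of length $s$ and $w$ is a letter. Let $\beta$ and $\mu$ be the degrees of $u$ and $w$. Then $\gamma_k^s$ multiplies $u^dw$ by $(-1)^{(d-1)|u|}\lambda_{d,\beta,\mu}$. Since $a$ is odd whenever $d$ is even, the word contributes $(-1)^{|u|+|w|}\lambda_{d,\beta,\mu}^a$ to the supertrace of $\gamma_k^{as}$. In the same way, for $k=ds$, the word $u^d$ contributes $(-1)^{|u|}\lambda_{d,\beta,0}^a$ to the supertrace of $\delta_k^{as}$. In both cases the weight in the average is $1/ds$.

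The sum of $(-1)^{|w|}$ over the letters of degree $\mu\neq0$ is $-E_\mu$. Hence the sum of $(-1)^{|u|}/s$ over the words $u$ of degree $\beta$ and of any length $s$ is the coefficient of $x^\beta$ in $\sum_{s\geq1}(1-1/h)^s/s=\log h$.

Thus the powers of the $\gamma_k$ give the terms with $\mu\neq0$ on the right side of the stated formula. The powers of the $\delta_k$ give the terms with $\mu=0$, except for the part with $d=s=1$, which equals $E_\alpha$. So the right side is $e_\alpha+E_\alpha$. By Corollary \ref{cor:criterion}, so is the left side.
\end{proof}

In particular, in any degree where $\Tor_j$ vanishes for $j\geq4$, the number of defining relations can be read off from the Hilbert series.

\subsection{The quartic Serre relation}
Let $r=3$, $q_{22}=-1$, $q_{13}q_{31}=1$ and $q_{12}q_{21}=(q_{23}q_{32})^{-1}\neq\pm1$. Take $\alpha=(1,2,1)$. There are relations below $\alpha$, so the theorems of \cite{Fang11} and \cite{HZ18} do not apply to $T(V)_\alpha$. Let
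$$A=T(V)/(v_2^2,\ v_1v_3-q_{13}v_3v_1),$$
the free product of $\mc[v_2]/(v_2^2)$ and a quantum plane. In degrees $\leq\alpha$, the space $W$ has a basis consisting of $v_1,v_2,v_3$ and two odd letters $y,z$, of degrees $(0,2,0)$ and $(1,0,1)$.

Apart from these two degrees, the only $\beta<\alpha$ with $|\beta|\geq2$ and $\theta(\beta)=1$ is $(1,1,1)$. There the families of letters $\{v_1,v_2,v_3\}$ and $\{z,v_2\}$ contribute $1$ and $-1$ to $e_\beta$, by Example \ref{ex:free}. So $A$ is Nichols below $\alpha$. In degree $\alpha$, the families
$$\{v_1,v_2,v_2,v_3\},\qquad\{y,v_1,v_3\},\qquad\{z,v_2,v_2\},\qquad\{y,z\}$$
contribute $4-3$, $-1$, $0$ and $1$. Hence there is exactly one new relation of degree $\alpha$. This agrees with the well-known extra Serre relation of quantized Lie superalgebras.

\subsection{The degree after the first relations}
We return to non-diagonal braidings and take $r=1$.

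\begin{proposition}\label{prop:second}
Let $s\geq2$. Suppose that $\fI(V)$ vanishes in degrees less than $s$ and that $V^{\ts(s+1)}$ is semisimple. Put $R=\ker S_s$. The number of minimal defining relations of degree $s+1$ is
$$\nu_{s+1}(V^{\ts(s+1)})-\dim(R\ts V)^{\theta_{s+1}}+2\dim\big((R\ts V)\cap(V\ts R)\big).$$
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor:number} with $A=T(V)/(R)$. Below degree $s+1$ we have $W=V\oplus R$. The minimal resolution of $\mc$ shows that in degree $s+1$ we have $\Tor_3^A=(R\ts V)\cap(V\ts R)$ and $\Tor_j^A=0$ for $j\geq4$.

Only $k=s+1$ and $k=2$ contribute to $e_{s+1}(A)$. The first gives $\nu_{s+1}(V^{\ts(s+1)})$. For the second, the module is $(R\ts V)\oplus(V\ts R)$, which is odd. By Example \ref{ex:free}, its $\nu_2$ is the dimension of the fixed space of the double braiding on $R\ts V$. Now $\theta_{s+1}$ is the product of this double braiding with $\theta_s$, and $\theta_s$ is the identity on $R$ by \eqref{eq:exact}.
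\end{proof}

For $s=2$ the hypothesis on $\fI(V)$ is empty, so we obtain the number of cubic relations whenever $V^{\ts3}$ is semisimple.

\begin{example}
Let $X$ be a union of conjugacy classes in a finite group, and let $V=\mc X$ with $\s(x\ts y)=-xyx^{-1}\ts x$. The formula splits over the orbits of $\fb_3$ on $X^3$. As in \cite{HLV15}, we view the quotient of an orbit by $\theta_3$ as a transitive $\mathrm{PSL}_2(\mathbb{Z})$-set. Let it have $m$ elements, and let $c_2,c_3,c_\infty$ be the numbers of cycles of $\gamma_3,\delta_3,\s_1$ on it. The three terms of the formula are $m-c_2-c_3$, $-c_\infty$ and $2$. By the Riemann-Hurwitz formula, the orbit contributes $2g$ cubic relations, where $g$ is the genus of the associated modular curve.
\end{example}

\subsection{Necessity of the assumption}
Let $H$ be the group algebra of an infinite cyclic group $\langle g\rangle$. Let $V_1=\mc a$, $V_2=\mc b$ and $V_3=\mc x\oplus\mc y$ have group degrees $g$, $g^{-1}$ and $1$. Let $g$ fix $a,b,x$ and send $y$ to $y+x$. The free product $A=\mc[a,b,x]*\mc[y]$ is a pre-Nichols algebra, and it is Nichols below $\alpha=(1,1,1)$. Its only non-zero Betti number in degree $\alpha$ is $b_{3,\alpha}=1$. All full twists involved in $e_\alpha(A)$ are trivial, and Example \ref{ex:free} gives $e_\alpha(A)=12/6-8/2=-2$. So the right side of \eqref{eq:main} is $0$.

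On the other hand, $z=ya-ay$ is fixed by $g$ in $A$, and $\Delta(z)=z\ts1+1\ts z-x\ts a$. Since $b$ commutes with $a$ and $x$, the non-zero element $bz-zb\in A_\alpha$ is primitive. Thus Theorem \ref{thm:main} fails without semisimplicity.

\section{Intersection complexes of Nichols algebras}\label{sec:sheaves}

We use standard properties of intersection complexes, for which see \cite{dCM09}. We write $\int_Zf\,d\chi$ for the integral of a constructible function $f$ on a complex variety $Z$ against the Euler characteristic. It is additive over stratifications and satisfies Fubini's theorem. If $Z$ is projective, the Euler characteristic of a constructible complex on $Z$ is the integral of the Euler characteristics of its stalks.

\subsection{Two theorems from the literature}\label{ss:KS}
Let $X_n=\Sym^n(\mc)$ be the space of effective divisors of degree $n$, and let $\jmath:U_n\hookrightarrow X_n$ be the open set of reduced ones, so that $\pi_1(U_n)=\fb_n$. For a $\fb_n$-module $M$, let $\cL(M)$ be the local system on $U_n$ with monodromy $M\ts\sgn$, and put
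$$\cF(M)=\jmath_{!*}\big(\cL(M)[n]\big).$$
Its cohomology sheaves are locally constant along the strata defined by the multiplicities of a divisor.

We may regard $\cF_n=\cF(V^{\ts n})$ as a perverse sheaf with values in the braided category $\mathcal{V}$ of finite dimensional $\mathbb{Z}^r$-graded Yetter-Drinfel'd modules. The twist by $\sgn$ is the Koszul sign of $(V[1])^{\ts n}$. The following is contained in \cite[Theorems 3.3.1 and 3.3.3, Corollary 3.3.5]{KS20}.

\begin{theorem}[Kapranov-Schechtman]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item The stalk of $\cH^{-j}\cF_n$ at the divisor $n[0]$ is isomorphic in $\mathcal{V}$ to the part of $\Tor_j^{\fn(V)}$ of total degree $n$.
\item The family $(\cF_n)$ is factorizable. That is, for disjoint discs $B_1,\dots,B_k$, the restriction of $\cF_{n_1+\cdots+n_k}$ to $\prod_i\Sym^{n_i}(B_i)$ is identified with the external tensor product of the $\cF_{n_i}$. These identifications are compatible with motions of the discs, braids acting through the braiding of complexes over $\mathcal{V}$.
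\end{enumerate}
\end{theorem}

The identification $\pi_1(U_n)=\fb_n$ depends on an orientation of the plane. Complex conjugation exchanges the two choices, so the statement holds for either.

The second input is the hard Lefschetz theorem for semisimple coefficients. It is due to Mochizuki \cite{Moc07}, building on Sabbah \cite{Sab05}; see \cite[Theorem 2.1.1]{dC17} for its formulation in terms of perverse sheaves.

\begin{theorem}[Mochizuki]\label{thm:HL}
Let $Z$ be a smooth projective variety of dimension $d$ with an ample class $\eta$. Let $\mathcal{K}$ be the intersection complex of a semisimple complex local system on a dense Zariski open subset, the local system being placed in degree $0$. Then $\eta^i:H^{d-i}(Z,\mathcal{K})\to H^{d+i}(Z,\mathcal{K})$ is bijective for all $i\geq0$.
\end{theorem}

\subsection{Monodromy along the strata}\label{ss:strata}
Let $Y_k\subset X_n$ be the set of divisors whose support has exactly $k$ points. Taking the support defines a finite covering $\varpi_k:Y_k\to U_k$.

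\begin{lemma}\label{lem:strata}
Let $|\alpha|=n$ and $\cF=\cF(T(V)_\alpha)$, and let $W$ be formed from $A=\fn(V)$. Then
$$\varpi_{k*}\big(\cH^{-m}\cF|_{Y_k}\big)\cong\cL\big((W^{\ts k})_{\alpha,m}\big).$$
\end{lemma}

\begin{proof}
The sheaf $\cF$ is the component of degree $\alpha$ of $\cF_n$. By Theorem \ref{thm:KS} and the K\"unneth formula, the fibre of the left side is the part of degree $\alpha$ of
$$\bigoplus_{j_1+\cdots+j_k=m,\ j_i\geq1}\Tor_{j_1}^{\fn(V)}\ts\cdots\ts\Tor_{j_k}^{\fn(V)}.$$
On it, $\s_i$ acts by the Yetter-Drinfel'd braiding times the Koszul sign $(-1)^{j_ij_{i+1}}$. The right side has the same fibre, with the sign $-(-1)^{(j_i-1)(j_{i+1}-1)}$. The ratio of the two signs is $(-1)^{j_i+j_{i+1}}$. So multiplication by $(-1)^{j_1+2j_2+\cdots+kj_k}$ intertwines the two actions.
\end{proof}

\subsection{The invariant $\nu_k$ as an Euler characteristic}\label{ss:euler}
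Let $\Aff$ be the group of maps $z\mapsto az+b$ with $a\neq0$. For $k\geq2$, let $\cM_k=U_k/\Aff$ be the variety of orbits. The next proof sums over automorphisms of finite order, in the manner of Brown's formula for Euler characteristics of groups \cite{Bro82}.

\begin{proposition}\label{prop:euler}
For every $\fb_k$-module $N$,
$$\int_{\cM_k}\dim H^0\big(\Aff\cdot C,\cL(N)\big)\,d\chi(C)=(-1)^k\nu_k(N).$$
\end{proposition}

\begin{proof}
The stabilizer of $C\in U_k$ is a cyclic group of rotations about its barycentre; let $m(C)$ be its order. The fundamental group of the orbit is generated by the rotation through $2\pi/m(C)$, whose $m(C)$-th power is $\theta_k$. Hence both sides are unchanged when $N$ is replaced by $N^{\theta_k}$, and we may assume that $\theta_k$ acts trivially.

For $\zeta^{m(C)}=1$, let $t(C,\zeta)$ be the trace on $N\ts\sgn$ of the braid obtained by rotating $C$ through $\arg\zeta$. The integrand is the average of these traces. So the integral equals
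$$\sum_\zeta\int_{Z_d}\frac{t(C,\zeta)}{m(C)}\,d\chi(C),$$
where $\zeta$ runs over the roots of unity, $d$ is the order of $\zeta$, and $Z_d\subset\cM_k$ is the locus where $d$ divides $m(C)$.

First let $\zeta=1$. Ordered configurations modulo $\Aff$ are the same as ordered configurations of $k-2$ points in $\mc\setminus\{0,1\}$. They form a space of Euler characteristic $(-1)^k(k-2)!$, which maps onto $\cM_k$ with $k!/m(C)$ points above $C$. The contribution of $\zeta=1$ is therefore
$$(-1)^k\frac{\dim N}{k(k-1)}=(-1)^k\Big(\frac{\dim N}{k-1}-\frac{\dim N}{k}\Big).$$

Now let $\zeta=e^{2\pi ia/d}$ with $d\geq2$, $0<a<d$ and $\gcd(a,d)=1$. The locus $Z_d$ is empty unless $k=ds$ or $k=ds+1$ for some $s\geq1$, and these two cases exclude each other. A configuration in $Z_d$ with barycentre $0$ consists of the $d$-th roots of $s$ distinct non-zero numbers $u_1,\dots,u_s$, together with $0$ in the second case. The tuples $(u_1,\dots,u_s)$ modulo scaling form a connected space of Euler characteristic $(-1)^{s-1}(s-1)!$. It maps onto $Z_d$ with $s!\,d/m(C)$ points above $C$. Hence
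$$\int_{Z_d}\frac{d\chi(C)}{m(C)}=\frac{(-1)^{s-1}}{ds}.$$

By connectedness, the conjugacy class of the rotation braid does not depend on $C\in Z_d$. Taking a regular $ds$-gon, with its centre in the second case, we see that it is the class of $\delta_k^{as}$ or of $\gamma_k^{as}$ respectively. Its permutation has $s$ cycles of length $d$, so its sign is $(-1)^{s(d-1)}$. The contribution of $\zeta$ is thus
$$-\frac{(-1)^k}{k}\tr(\delta_k^{as}|N)\quad\text{if }k=ds,\qquad\frac{(-1)^k}{k-1}\tr(\gamma_k^{as}|N)\quad\text{if }k=ds+1.$$
Adding all contributions gives
$$(-1)^k\Big(\frac1{k-1}\sum_{b=0}^{k-2}\tr(\gamma_k^b|N)-\frac1k\sum_{b=0}^{k-1}\tr(\delta_k^b|N)\Big)=(-1)^k\nu_k(N).\qedhere$$
\end{proof}

\subsection{The stalk at the origin}\label{ss:cone}
Let $n\geq2$, let $\Lambda\subset\mc^n$ be the line of constant vectors, and put $\mathbb{P}=\mathbb{P}(\mc^n/\Lambda)\cong\mathbb{P}^{n-2}$. The projection $p:\mc^n\setminus\Lambda\to\mathbb{P}$ is a principal $\Aff$-bundle. So the points of the projective variety $Q=\mathbb{P}/\fs_n$ are the $\Aff$-orbits in $Y_2\cup\cdots\cup Y_n$.

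The next statement is an equivariant form of the classical computation of the intersection cohomology of a cone.

\begin{proposition}\label{prop:lefschetz}
Let $M$ be a semisimple $\fb_n$-module and $\cF=\cF(M)$. Let $b_j$ be the dimension of the stalk of $\cH^{-j}\cF$ at $n[0]$.
\begin{enumerate}
\item If $M^{\theta_n}=0$, then $b_j=0$ for all $j$.
\item In general,
$$\sum_{j\geq2}(-1)^j(j-1)b_j=\int_Q\ \sum_m(-1)^m\dim H^0\big(\Aff\cdot D,\cH^{-m}\cF\big)\,d\chi(D).$$
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M$ is simple. Then $\theta_n$ acts by a scalar $\lambda$, on $M$ and also on $M\ts\sgn$.

Suppose that $\lambda\neq1$. The strata of $X_n$ are stable under rotations about $0$. So a full turn defines an automorphism of $\cF$, which induces on each stalk the monodromy along that turn. On $U_n$ it is the scalar $\lambda$. An endomorphism of an intermediate extension is determined by its restriction to $U_n$, so it is the scalar $\lambda$ everywhere. Hence no $\cH^{-m}\cF$ has a non-zero section along an orbit, and the stalk at the fixed point $n[0]$ vanishes. This proves (1), and also (2) in this case.

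Suppose now that $\lambda=1$. Let $\pi:\mc^n\to X_n$ be the quotient map, and let $\cG$ be the intersection complex on $\mc^n$ of $\pi^*\cL(M)$, the local system being placed in degree $0$. It is $\fs_n$-equivariant. Since $\pi$ is finite,
$$\cF=(\pi_*\cG)^{\fs_n}[n].$$
The local system $\pi^*\cL(M)$ has trivial monodromy along the fibres of $p$. So it descends to an equivariant local system on an open subset of $\mathbb{P}$. The latter is semisimple by Clifford's theorem, as the pure braid group is normal in $\fb_n$. Let $\mathcal{K}$ be its intersection complex on $\mathbb{P}$. Since $p$ is smooth, $p^*\mathcal{K}$ is the restriction of $\cG$. Put $I^i=H^i(\mathbb{P},\mathcal{K})^{\fs_n}$.

We first compute the right side of (2). Let $\bar\pi:\mathbb{P}\to Q$ be the quotient map. The complex $(\bar\pi_*\mathcal{K})^{\fs_n}$ has cohomology $I^*$. Its $i$-th cohomology sheaf has at the orbit of $D$ the stalk
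$$H^0\big(\bar\pi^{-1}(D),\cH^i\mathcal{K}\big)^{\fs_n}=H^0\big(\pi^{-1}(\Aff\cdot D),\cH^i\cG\big)^{\fs_n}=H^0\big(\Aff\cdot D,\cH^{i-n}\cF\big),$$
where the first equality holds because the fibres of $p$ are connected. So the right side of (2) is $\sum_i(-1)^{n-i}\dim I^i$.

We turn to the left side. The complex $\cG$ is pulled back from the cone $\mc^n/\Lambda$, which has dimension $n-1$. Hence the stalk $(\cH^i\cG)_0$ is $H^i(\mc^n\setminus\Lambda,\cG)$ for $i\leq n-2$, and is zero for larger $i$. Up to homotopy, $p$ is the circle bundle of the tautological line bundle on $\mathbb{P}$. Its Gysin sequence is $\fs_n$-equivariant, and taking invariants gives exact sequences
$$I^{i-2}\xrightarrow{\ \eta\ }I^i\longrightarrow H^i(\mc^n\setminus\Lambda,\cG)^{\fs_n}\longrightarrow I^{i-1}\xrightarrow{\ \eta\ }I^{i+1},$$
where $\eta$ is the hyperplane class. As $\eta$ is invariant, the isomorphisms of Theorem \ref{thm:HL} restrict to $I^*$. In particular both maps $\eta$ above are injective for $i\leq n-2$. Therefore
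$$b_{n-i}=\dim I^i-\dim I^{i-2}\qquad\text{for }i\leq n-2.$$
This is the number of strings of the Lefschetz decomposition of $I^*$ that start in degree $i$. Such a string occupies the degrees $i,i+2,\dots,2(n-2)-i$, so it has $n-1-i$ terms. Hence
$$\sum_i(-1)^{n-i}\dim I^i=\sum_{i\leq n-2}(-1)^{n-i}(n-1-i)\,b_{n-i},$$
and the substitution $j=n-i$ gives (2).
\end{proof}

\section{The number of primitive elements}\label{sec:proof}

We can now combine the three computations of Section \ref{sec:sheaves}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the Nichols algebra itself. Let $\cF=\cF(T(V)_\alpha)$, and let $W$ be formed from $\fn(V)$. By Theorem \ref{thm:KS}(1), the numbers $b_j$ of Proposition \ref{prop:lefschetz} are the $b_{j,\alpha}(\fn(V))$. The variety $Q$ is the disjoint union of the $Y_k/\Aff$ for $2\leq k\leq n$. So that proposition gives
$$\sum_{j\geq2}(-1)^j(j-1)b_{j,\alpha}(\fn(V))=\sum_{k=2}^n\sum_m(-1)^m\int_{Y_k/\Aff}\dim H^0\big(\Aff\cdot D,\cH^{-m}\cF\big)\,d\chi(D).$$

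The map $Y_k/\Aff\to\cM_k$ has finite fibres. The fibre over $C$ is the set of orbits in $\varpi_k^{-1}(\Aff\cdot C)$, and these orbits are its connected components. Summing the integrand over this fibre therefore gives
$$\dim H^0\big(\Aff\cdot C,\ \varpi_{k*}(\cH^{-m}\cF|_{Y_k})\big).$$
By Lemma \ref{lem:strata} and Proposition \ref{prop:euler}, the integral indexed by $k$ and $m$ equals $(-1)^k\nu_k\big((W^{\ts k})_{\alpha,m}\big)$. We obtain
\begin{equation}\label{eq:nichols}
\sum_{j\geq2}(-1)^j(j-1)\,b_{j,\alpha}(\fn(V))=e_\alpha(\fn(V)).
\end{equation}

Finally, let $A$ be Nichols below $\alpha$. By Lemma \ref{lem:compare}(2), the graded Yetter-Drinfel'd modules $W$ attached to $A$ and to $\fn(V)$ agree in all degrees $\beta<\alpha$. Hence $e_\alpha(A)=e_\alpha(\fn(V))$. By Lemma \ref{lem:compare}(2) and (3), the left side of \eqref{eq:nichols} equals
$$\dim\Prim(A)_\alpha+\sum_{j\geq2}(-1)^j(j-1)\,b_{j,\alpha}(A).$$
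This proves \eqref{eq:main}.
\end{proof}

\bigskip
\begin{center}
List of notations\\[4pt]
\begin{tabular}{l|c|l|c}
\hline
Notation & Section & Notation & Section\\
\hline
$T_n,\ S_n,\ Y^+,\ \Delta_{i,n-i}$ & \ref{ss:nichols} & $\bq,\ \kappa,\ \theta(\beta),\ E_\mu,\ \ell_\beta$ & \ref{ss:diagonal}\\
$P_n$ & \ref{ss:dynkin} & $X_n,\ U_n,\ \cL(M),\ \cF(M)$ & \ref{ss:KS}\\
$\Prim(A),\ b_{j,\alpha}(A)$ & \ref{ss:pre} & $Y_k,\ \varpi_k$ & \ref{ss:strata}\\
$\theta_n,\ \gamma_n,\ \delta_n,\ \nu_s$ & \ref{sec:roots} & $\Aff,\ \cM_k$ & \ref{ss:euler}\\
$W,\ e_\alpha(A)$ & \ref{ss:main} & $\mathbb{P},\ Q$ & \ref{ss:cone}\\
\hline
\end{tabular}
\end{center}

\end{document}
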